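\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm}

\def\Int{\operatorname{Int}}
\def\bord{\partial}
\let\bydef\emph

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{slem}[theo]{Sublemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}[theo]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}

\def\rr{\mathbf{R}}
\def\qq{\mathbf{Q}}
\def\calC{\mathcal{C}}
\def\calF{\mathcal{F}}
\def\calJ{\mathcal{J}}
\def\calL{\mathcal{L}}
\def\calZ{\mathcal{Z}}

\title{Recognizing one-ended $3$-manifolds without locally finite toric decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maillot defined a class of one-ended open 3-manifolds, each specified by two compact pieces, and found an irreducible member whose canonical tori cannot be made locally finite. We give an algorithm which recognizes all such members. In each of them the offending tori have a positive rational density, and they occur in genus $g$ exactly when $g\ge 2$.
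\end{abstract}

\section{Introduction}

We begin by recalling the class $\calC$ of open 3-manifolds defined by S.~Maillot~\cite{maillot:one}. Let $X$ and $Y$ be compact, connected, orientable PL 3-manifolds, with one and two boundary components respectively, all three being identified with a surface $F$. Stacking copies $Y_0,Y_1,\ldots$ of $Y$ on top of $X$ gives a one-ended manifold
$$M=X\cup Y_0\cup Y_1\cup\cdots,$$
and $\calC$ consists of these manifolds. We set $K_n=X\cup Y_0\cup\cdots\cup Y_{n-1}$. The \bydef{genus} of $M$ is the least genus of $F$ over all such presentations. A presentation is a finite object, given by two triangulations and simplicial gluing maps, and Maillot suggested that algorithmic questions about $\calC$ might well be decidable.

This paper is about the toric decomposition of Jaco--Shalen~\cite{js} and Johannson~\cite{joh}. An embedded torus is \bydef{incompressible} if it is $\pi_1$-injective. It is \bydef{canonical}~\cite{ns} if, moreover, every incompressible torus can be isotoped off it.

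\begin{defi}
A family of disjoint canonical tori is \bydef{complete} if it represents all isotopy classes of canonical tori. A torus is \bydef{trapped} by a compact set if it cannot be isotoped off this set.
\end{defi}

Maillot gave a sufficient condition for an open 3-manifold to have a toric decomposition in~\cite{maillot:jsj}. In~\cite{maillot:examples} he constructed an irreducible manifold, with a Cantor set of ends, which has no locally finite complete family. The main theorem of~\cite{maillot:one} is that $\calC$ also contains such a manifold. We show how to recognize all the manifolds of $\calC$ which satisfy the conclusion of that theorem, and we measure the failure of local finiteness in each of them.

\begin{theo}\label{thm:algo}
There is an algorithm which, given a presentation of a manifold $M\in\calC$, decides whether $M$ is irreducible, and if so computes a rational number $\beta\ge0$ with the following properties.
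\begin{enumerate}
\item $M$ has a locally finite complete family of canonical tori if and only if $\beta=0$.
\item For every sufficiently large $m$, the number of isotopy classes of canonical tori which are trapped by $K_m$ and have a representative in $K_n$ is $\beta n+O(1)$ as $n\to\infty$.
\end{enumerate}
\end{theo}

The algorithm rests on a structure theorem: local finiteness can always be restored by deleting a closed set, without losing any torus and without losing periodicity.

\begin{theo}\label{thm:structure}
Every irreducible $M\in\calC$ has an open subset $M^*$, possibly disconnected or empty, with the following properties.
\begin{enumerate}
\item $M^*$ is obtained by stacking copies of a compact manifold $Y^*$ periodically on a compact manifold $X^*$, along surfaces which are incompressible in $M$.
\item The inclusion $M^*\subset M$ induces a bijection on isotopy classes of incompressible tori, and on isotopy classes of canonical tori.
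\item $M^*$ has a locally finite complete family of canonical tori.
\end{enumerate}
\end{theo}

Finally, we determine the genera in which the phenomenon occurs.

\begin{theo}\label{thm:genus}
The class $\calC$ contains an irreducible manifold of genus $g$ with no locally finite complete family of canonical tori if and only if $g\ge2$. For each $g\ge 2$ there is an example which is an open subset of $\rr^3$, and there is one in which $X$ meets every incompressible torus.
\end{theo}

The main difficulty arises when all the surfaces $\bord K_n$ are compressible, since the compressing disks may become more and more complicated. We show that, up to twisting along annuli, finitely many compact manifolds account for this compressibility. One of them must recur, and this allows us to extend the shift of the end over a larger part of $M$. From the extension we obtain a periodic open subset of $M$ with a simpler cross-section and the same tori, and we iterate.

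Several ingredients have antecedents. Lackenby~\cite{lackenby:handle} proved that degenerate handlebody attachments to a simple manifold are governed by finitely many curves. Matou\v sek, Sedgwick, Tancer and Wagner~\cite{mstw} found short meridians for submanifolds of $S^3$. Our Section~\ref{sec:short} shares three ideas with their work: the average length estimate of Jaco and Rubinstein, untwisting along annuli, and induction on the list of boundary genera. Decreasing chains of characteristic subsurfaces are used as in~\cite{bcsz,deblois}. The manifold $M^*$ is a periodic relative of the end reductions of Brin and Thickstun~\cite{bt}. We obtain no bound on the running time of the algorithm, and we do not address the homeomorphism problem for $\calC$.

In Section~\ref{sec:tori} we express local finiteness in terms of periodic tori. Section~\ref{sec:short} contains the finiteness statement. In Section~\ref{sec:star} we construct $M^*$ and prove Theorems~\ref{thm:algo} and~\ref{thm:structure}. Theorem~\ref{thm:genus} is proved in Section~\ref{sec:ex}.

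\section{Periodic tori}\label{sec:tori}

\subsection{Conventions}

From now on manifolds are oriented, but may be disconnected or empty, and surfaces in them are two-sided. A closed surface is \bydef{essential} if each of its components is $\pi_1$-injective and is not a sphere. A compact 3-manifold is \bydef{admissible} if it is irreducible and its boundary is essential. Tori are counted up to isotopy, and `almost all' means all but finitely many. We call a closed, connected, irreducible 3-manifold \bydef{solvable} if its fundamental group is virtually solvable. A nonempty closed essential surface in such a manifold cuts it into $I$-bundles over the torus or the Klein bottle.

We use the following standard facts about an irreducible 3-manifold $Q$; see~\cite{wald,js,ns,afw}.
\begin{itemize}
\item[(F1)] Homotopic incompressible tori are isotopic, and cobound a product if they are disjoint. Let $\Sigma$ be a locally finite union of disjoint closed essential surfaces. An incompressible torus which is homotopic off each component of $\Sigma$ can be made disjoint from $\Sigma$ by successive isotopies across balls and solid tori, each bounded by a subsurface of the torus and a subsurface of $\Sigma$.
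\item[(F2)] Let $K\subset Q$ be a submanifold whose frontier is closed and essential. Two incompressible tori of $K$ which can be made disjoint in $Q$ can be made disjoint in $K$. If they are isotopic in $Q$, then they are isotopic in $K$ or both parallel to frontier components. In particular, a torus of $K$ which is canonical in $Q$ is canonical in $K$.
\item[(F3)] If $Q$ is closed, connected and not solvable, its canonical tori are its JSJ tori. Each JSJ piece is hyperbolic, Seifert with hyperbolic base, or a twisted $I$-bundle over the Klein bottle. Fibers never match across a JSJ torus, whichever fibrations are used. The canonical tori of a finite cover are the components of the preimage of the JSJ tori. In a compact Seifert manifold with nonempty essential boundary, all canonical tori are boundary-parallel.
\item[(F4)] A compressible torus bounds a solid torus or lies in a ball.
\end{itemize}
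For compact manifolds, irreducibility and incompressibility are decidable. For admissible ones, the JSJ decomposition is computable and isotopy of incompressible tori is decidable~\cite{jt,matveev}.

A \bydef{cobordism} $Z:S\to F$ is a compact 3-manifold whose boundary is divided into a bottom and a top, parametrized by closed surfaces $S$ and $F$. We write $ZZ'$ for the result of stacking $Z'$ on $Z$. A mapping class is regarded as a product cobordism, and equality of cobordisms means oriented homeomorphism respecting the parametrizations.

A \bydef{presentation} is now any pair $X:\emptyset\to F$, $Y:F\to F$ such that $M=XY^\infty$ has no compact component. (If the gluing map of a manifold in $\calC$ does not respect orientations, we take two consecutive copies of $Y$ as the period.) It is \bydef{admissible} if $X$ and $Y$ are, and then $M$ is irreducible. We set $K_n=XY^n$ and $E_n=M\setminus\Int K_n$, and call $F_n=\bord K_n$ the $n$th \bydef{level}. The manifold $E=E_0=Y^\infty$ carries the \bydef{shift} $s:E\to E_1$. Let $W_k$ be the closed manifold obtained by identifying the two ends of $Y^k$. We set $W=W_1$, and let $\tilde W=\cdots YYY\cdots$ be its infinite cyclic cover, which contains $E$.

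\begin{rem}\label{rem:later}
Let $Z$ be a cobordism with top $F$ such that $ZY^\infty$ is irreducible. If some level $F_n$ with $n\ge1$ is essential in $ZY^\infty$, then both ends of $Y$ are essential in $Y$. Hence all later levels are essential, and $Y$ is admissible.
\end{rem}

\subsection{The periodic tori and their first properties}

\begin{lem}\label{lem:cut}
Let $Q$ be a closed irreducible 3-manifold, or a manifold with an admissible presentation. Let $K\subset Q$ be a compact submanifold whose boundary $\Sigma$ is essential in $Q$. There is a number $b$, depending only on the topological type of $\Sigma$, such that:
\begin{enumerate}
\item at most $b$ canonical tori of $Q$ cannot be isotoped off $\Sigma$;
\item at most $b$ canonical tori of $K$ fail to be canonical in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $Q$ is closed. We may assume that $Q$ is connected and $\Sigma\ne\emptyset$. If $Q$ is solvable, then $\Sigma$ consists of tori and each component of $K$ contains a single incompressible torus, so both assertions are clear.

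Otherwise, make the JSJ system $\calJ$ of $Q$ meet $\Sigma$ minimally. The torus components of $\Sigma$ miss $\calJ$. An annular component of $\Sigma\setminus\calJ$ is an essential annulus in a piece, so it is vertical for a Seifert fibration of that piece. By (F3), two such components are never adjacent. Hence no three curves of $\Sigma\cap\calJ$ are parallel on $\Sigma$, and the number of these curves is bounded in terms of $\Sigma$. This proves (i).

Let $T$ be canonical in $K$ but not in $Q$. We isotope $T$ off $\calJ$ as in (F1). By minimality of $\Sigma\cap\calJ$, the balls and solid tori involved miss $\Sigma$, so $T$ stays in $K$. It now lies in a piece $V$ and is not boundary-parallel there. Thus $V$ is Seifert with hyperbolic base. As $\Sigma\cap V$ misses $T$, it is not horizontal, so we may take it to be vertical. Let $U\subset K$ be the component of $V$ cut along $\Sigma$ which contains $T$. It is a $\pi_1$-injective Seifert manifold other than a solid torus, so its boundary is essential. By (F2) and (F3), $T$ is parallel to a component of $\bord U$. This component is not in $\calJ$, so it contains a component of $\Sigma\setminus\calJ$. This proves (ii).

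Now suppose that $Q$ has an admissible presentation. Take finitely many tori as in (i) or (ii), together with tori witnessing the failure in case (ii). They lie, along with $K$, in the interior of some $K_n$. Cap off each component of $\bord K_n$ with an admissible, atoroidal, anannular manifold with connected boundary~\cite{myers}. In the resulting closed manifold, every incompressible torus is isotopic into $K_n$, and no product region contains a cap. By (F1) and (F2), the chosen tori remain distinct and keep their property, so the closed case applies.
\end{proof}

Assume for the rest of this section that $Y$ is admissible. Let $\calJ$ be the union of the JSJ tori of the nonsolvable components of $W$. The \bydef{periodic tori} are the compact components of the preimage of $\calJ$ in $\tilde W$. They form a locally finite family with finitely many orbits under the shift. They are pairwise nonisotopic in $\tilde W$, because a compact component of the preimage of a piece projects homeomorphically, and no piece is $T^2\times I$.

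\begin{lem}\label{lem:end}
A periodic torus contained in $\Int Y^k$ is canonical in $Y^k$. Almost all canonical tori of $E$ are isotopic in $E$ to periodic tori.
\end{lem}

\begin{proof}
The first assertion follows from (F2) and (F3), applied to $Y^k\subset W_{k+1}$.

Over a solvable component of $W$, every incompressible torus of $E$ is parallel to a component of $F_0$. Any finite set of the other canonical tori of $E$ lies in some $Y^k$, where they are canonical. By Lemma~\ref{lem:cut}, all but $b$ of them are canonical in $W_{k+1}$, with $b$ independent of $k$. Using (F3) and lifting isotopies, we see that almost all canonical tori of $E$ are isotopic in $\tilde W$ to periodic tori. We discard those which are parallel to a component of $F_0$, and those whose periodic torus meets $F_0$. For the others, by (F1) and (F2), the periodic torus lies in $E$ and the isotopy can be done in $E$.
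\end{proof}

We say that an isotopy class of tori in $M$ is periodic if it contains a periodic torus lying in $E$.

\begin{prop}\label{prop:adm}
If the presentation is admissible, then almost all canonical tori of $M$ are periodic, and almost all periodic tori in $E$ are canonical in $M$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cut}(i), almost all canonical tori of $M$ can be isotoped into $X$ or $E$, where they are canonical. By Haken finiteness $X$ has only finitely many, and Lemma~\ref{lem:end} deals with $E$. The second assertion follows from Lemma~\ref{lem:end} and from Lemma~\ref{lem:cut}(ii) with $K=Y^k$, $k$ arbitrary.
\end{proof}

\begin{prop}\label{prop:crit}
Suppose that $M$ is irreducible and $Y$ is admissible.
\begin{enumerate}
\item If almost all canonical tori of $M$ are periodic, then $M$ has a locally finite complete family.
\item If $M$ is connected and $m$ is large enough, then almost all canonical tori which are not trapped by $K_m$ are periodic. In particular, the converse of {\rm(i)} holds.
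\end{enumerate}
\end{prop}

\begin{proof}
For (i), choose a periodic torus in each periodic canonical class, and add the remaining classes one at a time using (F1).

For (ii), we may assume that $M$ contains an incompressible torus. Let $C$ be a compact connected set containing $X$ and such a torus, and let $m$ be so large that $C\cap E_m=\emptyset$. By Lemma~\ref{lem:end}, it suffices to show that a torus $T\subset E_m$ which is canonical in $M$ is canonical in $E_m$.

Let $T'$ be an incompressible torus of $E_m$ which meets $T$, and only in essential curves. Each boundary component of a regular neighborhood of $T\cup T'$ is a torus carrying a loop which is nontrivial in $M$. By (F4), those which compress in $E_m$ bound solid tori there, and these do not contain $T$. Adding them, we get a submanifold $V$ whose boundary is essential in $E_m$, hence in $E$.

If a component of $\bord V$ compressed in $M$, it would bound a solid torus not contained in $E$. This solid torus would meet $X$, hence contain $C$, which is absurd. So $\bord V$ is essential in $M$. Then $T'$ is incompressible in $M$, and by (F2) it can be made disjoint from $T$ inside $V$.
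\end{proof}

\section{Short meridians}\label{sec:short}

\subsection{Definition of the twist group}

Suppose that $Y$ is admissible. In this subsection annuli are $\pi_1$-injective and properly embedded, and meet the levels transversally in essential circles. An annulus \bydef{spans} $Y^k$ if it lies in $Y^k$ and joins $F_0$ to $F_k$. Let $L-1$ be six times the sum of the genera of the components of $F$.

\begin{lem}\label{lem:long}
Let $A$ span $Y^k$, with $k\ge L$. Then the bottom curve of $A$ bounds a half-open annulus in $E$ which is contained in $A\cup E_{k-L}$, and which contains every initial subannulus of $A$ missing $E_{k-L}$.
\end{lem}

\begin{proof}
We first describe a splicing operation. Let $A$ span $Y^k$, let $0\le j<k$, and let $\delta$ be the last circle of $A\cap F_j$. Let $A^-$ be the part of $A$ which precedes $\delta$. Suppose that an annulus $B$ with bottom curve $\delta$ spans the region from $F_j$ to $F_{k+1}$. In general position $A^-\cap B$ consists of circles, and we remove the trivial ones by an isotopy of $B$. We follow $A^-$ until it first meets $B$, and then follow $B$. After an isotopy in $E_j$, this gives an annulus spanning $Y^{k+1}$. Its intersection with $Y^j$ is a union of components of $A\cap Y^j$.

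Let $\Gamma_k$ be the set of isotopy classes of bottom curves of annuli spanning $Y^k$. Then $\Gamma_{k+1}\subset\Gamma_k$. Splicing with $j=1$ shows that if $\Gamma_k=\Gamma_{k+1}$, then $\Gamma_{k+1}=\Gamma_{k+2}$. By the characteristic submanifold theorem~\cite{js,joh} applied to $Y^k$, the set $\Gamma_k$ consists of all essential simple curves isotopic into a certain subsurface of $F$. The space of measured laminations supported in this subsurface, boundary curves included, has dimension at most $L-1$, and this dimension drops whenever $\Gamma_k$ decreases. Therefore $\Gamma_L=\Gamma_{L+1}$.

We can thus splice $A$ at $j=k-L$, splice the result at $j=k-L+1$, and so on. For each $n$, the intersection with $Y^n$ can only lose components once $j\ge n$, so it is eventually constant. The limit is a properly embedded union of annuli with a single boundary circle. The component containing this circle is the required half-open annulus.
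\end{proof}

Let $\hat G$ be the group of homeomorphisms of $E$ generated by the level-preserving twists along compact or half-open annuli with boundary in $F_0$. If $Y$ is not admissible, we let $\hat G$ be trivial. Let $G$ be the image of $\hat G$ in the mapping class group of $F=F_0$. We need three properties.
\begin{itemize}
\item[(G1)] $GY\subset YG$. Indeed, the twist along $A$ restricts on $E_1$ to a product of twists along the components of $A\cap E_1$.
\item[(G2)] $\hat G$ preserves the isotopy class of every incompressible torus of $E$. Indeed, such a torus can be made to meet $A$ in essential circles only, and then the twist can be chosen to preserve it.
\item[(G3)] Given $w$, the restrictions to $Y^w$ of the elements of $\hat G$ can be enumerated by an algorithm. Indeed, by Lemma~\ref{lem:long}, the traces on $Y^w$ of half-open annuli are exactly the sets $A\cap Y^w$, where $A$ spans some $Y^k$ with $k>w+L$ and has an initial subannulus which contains $A\cap Y^w$ and misses $E_{k-L}$.
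\end{itemize}

Let $m\ge0$, $p\ge1$ and $\hat\varphi\in\hat G$, and let $\hat\varphi$ act on $E_m$ through its identification with $E$. The embedding $s^p\circ\hat\varphi$ of $E_m$ into itself is the shift of a new presentation of $M$, whose levels are the $F_{m+pn}$. We call this a \bydef{change of shift} of degree $p$. In this way we obtain all the presentations $(XY^m,Y^p\varphi)$ with $\varphi\in G$.

\subsection{Some meridian is short}

In this subsection $Q:S\to F$ is an admissible cobordism, each component of which meets the top. We call a properly embedded surface $P\subset Q$ \bydef{good} if it is connected, incompressible and boundary-incompressible, and $\chi(P)\le0$.

\begin{lem}\label{lem:planar}
Let $C$ be a cobordism with top $S$, and suppose that the top of $CQ$ is compressible. Then there is a good surface $P\subset Q$ such that at least $|\chi(P)|+1$ components of $\bord P$ bound disks in $C$.
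\end{lem}

\begin{proof}
Let $D$ be a compressing disk transverse to $S$. Let $\chi_-$ be the sum of $\max(0,-\chi)$ over the components of $D\cap Q$. Choose $D$ so as to minimize first $\chi_-$, then the number of curves of $D\cap S$.

If one of these curves were trivial on $S$, or if $D\cap Q$ were compressible, we could replace a subdisk of $D$ so as to remove curves without increasing $\chi_-$. So $D\cap Q$ is incompressible and has no disk component. A boundary-compressible annulus in $D\cap Q$ would be parallel into $S$, and could be pushed out of $Q$. Suppose that some other component admits a boundary-compression. If it is towards $S$, it is realized by an isotopy of $D$. If it is towards the top, it yields two disks, one of which is a compressing disk. In both cases $\chi_-$ decreases. Thus all components of $D\cap Q$ are good.

Since $1=\chi(D\cap Q)+\chi(D\cap C)$, the surface $D\cap C$ has at least $|\chi(D\cap Q)|+1$ disk components. Hence some component of $D\cap Q$ has the required property.
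\end{proof}

Let $H$ be the group of mapping classes of $S$ generated by the restrictions of the homeomorphisms of $Q$ which fix the top pointwise, and by the Dehn twists about curves which are joined to the top by an embedded annulus.

\begin{lem}\label{lem:short}
There are a multicurve $\lambda\subset S$, missing the torus components, and a finite set $\calF$ of essential simple curves on $S$ with the following property. If $P$ is good, then any $|\chi(P)|+1$ components of $\bord P\cap S$ include one of the form $h\tau(\mu)$, where $h\in H$, $\mu\in\calF$, and $\tau$ is a product of Dehn twists about components of $\lambda$.
\end{lem}

\begin{proof}
We may assume that $Q$ is connected and $S\neq\emptyset$. If $Q$ is a product, then $H$ is the whole mapping class group and the result is clear. Otherwise the double $DQ$ is not solvable. Let $r$ be its reflection and $\calJ$ its JSJ system. By~\cite{ms}, we may assume that $r$ preserves $\calJ$ and the fibrations of the Seifert pieces. Then $\calJ\cap Q$ consists of tori and essential annuli. A piece whose interior meets $\bord Q$ is the double $DV$ of a submanifold $V\subset Q$. If this piece is Seifert, then either $V\cap\bord Q$ is a union of fibers, or $V$ is an $I$-bundle with horizontal boundary $V\cap\bord Q$. Let $\lambda$ be the trace on $S$ of the annuli of $\calJ\cap Q$. It misses the torus components, since $\calJ$ is canonical.

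Let $P$ be good, and set $x=|\chi(P)|+1$. The double $R$ of $P$ is essential in $DQ$. For a loop $c$ in $DQ$, let $i(c)$ be the least number of intersections with $R$ in its free homotopy class. This is the translation length of $c$ on the tree dual to $R$. In particular, on an abelian subgroup of $\pi_1DQ$ it is the absolute value of a homomorphism.

Since $P$ is good, a lift of $R$ to the universal cover meets a lift of a component of $\bord Q$ in at most one line. So for $c\subset\bord Q$, the number $i(c)$ is the geometric intersection number of $c$ with $\bord P$. We now isotope $R$ to meet $\calJ$ minimally and to be horizontal or vertical in each Seifert piece, an empty intersection counting as vertical. For the same reason as before, if $c\subset\calJ$ then $i(c)$ is the geometric intersection number of $c$ with $R\cap\calJ$. In what follows, implied constants do not depend on $P$.

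\begin{slem}\label{slem:linear}
Let $c$ be a fixed loop which lies in a hyperbolic piece, or is a regular fiber of a Seifert piece with hyperbolic base, or lies in $\calJ$. Then $i(c)=O(x)$.
\end{slem}

\begin{proof}
For every piece $U$, the surface $R_U=R\cap U$ satisfies $|\chi(R_U)|\le2x$.

Let $U$ be hyperbolic, and let $c$ be smoothly embedded in $\Int U$. If $R_U$ is a torus, it is boundary-parallel and $i(c)=0$. Otherwise its components have negative Euler characteristic. Give $\Int R_U$ an ideal triangulation, or a one-vertex triangulation if it is closed, and straighten it (cf.~\cite[Section~2]{lackenby:word}). We get a map $u:\Int R_U\to\Int U$ of area $O(x)$, properly homotopic to the inclusion. Averaging over the parallel copies of $c$ in a fixed tubular neighborhood, we find a copy $c'$, transverse to $u$, such that $u^{-1}(c')$ has $O(x)$ points.

In the universal cover of $U$, consider the lifts of $R_U$ which separate the two ends of a given lift $\tilde c'$ of $c'$. They fall into at least $i(c)$ orbits under $\langle c\rangle$. Each of them has odd intersection number with $\tilde c'$. Since the homotopy is proper, those of its tracks which meet $c'$ have bounded length, so this intersection number is preserved. Hence each orbit contributes a point to $u^{-1}(c')$, and $i(c)=O(x)$.

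Let $c$ be a regular fiber of a piece $U$ with hyperbolic base $B$. If $R_U$ is vertical then $i(c)=0$. If it is horizontal, it meets $c$ in $\chi(R_U)/\chi(B)$ points.

Finally, on a torus $J\subset\calJ$ it suffices to bound $i$ on two distinct slopes. This is done if one side is hyperbolic, or if both sides are Seifert with hyperbolic base. Otherwise, as $DQ$ is not solvable, exactly one side is a twisted $I$-bundle over the Klein bottle. It meets $R$ in a surface which is vertical for one of its two fibrations. So $i$ vanishes on the corresponding fiber, which differs from the fiber of the other side.
\end{proof}

We now build a finite list $\calL$ of curves on $S$, independent of $P$, on which $i=O(x)$ once $P$ has been suitably normalized.

\paragraph{Components of genus at least two} We put in $\calL$ the components of $\lambda$, and a filling system of curves in each component of $S\setminus\lambda$ of negative Euler characteristic. The sublemma applies to all of these, except for the curves $c$ in the horizontal boundary of an $I$-bundle $V$. Let $B$ be the base of $V$, so that $DV$ is a circle bundle over $B$. Note that $\bord B\ne\emptyset$, since $Q$ is not a product and $\bord Q$ is disconnected.

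Suppose that $R\cap DV$ is horizontal. The fiber $f$ commutes with $c$ and satisfies $i(f)>0$. As $r$ preserves $i$, fixes $c$ and inverts $f$, we have $i(cf)=i(cf^{-1})$. This forces $i(c)=0$.

Suppose that $R\cap DV$ is vertical. It lies over a single closed curve or over a system of disjoint essential arcs, and by the sublemma there are $O(x)$ arcs. Up to parallel copies, free isotopy, and homeomorphisms of $B$ fixing $\bord B$, there are finitely many such systems. These homeomorphisms lift to $V$ and extend by the identity to $Q$. After applying one of them to $P$, we therefore have $i(c)=O(x)$ for the chosen curves in $V$. Its restriction to $S$ belongs to $H$. This is clear if $V$ misses the top. If not, $V$ is a product joining $S$ to the top, and the restriction is a product of Dehn twists about curves of $V\cap S$. We do this in each $I$-bundle.

\paragraph{Torus components} Let $T$ be one. If $T$ is isotopic into $\calJ$, we put a basis of $\pi_1T$ in $\calL$. Otherwise $T$ is vertical in a piece $DV$ with hyperbolic base, and we put its fiber $f$ both in $\calL$ and in $\calF$. If $V$ meets $\bord Q$ outside $T$, a vertical annulus in $V$ provides an element of $H$ which restricts on $T$ to the Dehn twist about $f$. In this case we add nothing more.

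In the remaining case, $\bord V$ consists of $T_0=T$ and tori $T_1,\ldots,T_k$ of $\calJ$. Fix curves $q_j\subset T_j$ meeting the fiber once, and put $q_0$ in $\calL$. If $R\cap DV$ is vertical, then $\bord P\cap T$ consists of fibers; so either one of the given curves is $f$ and we are done, or none of them lies on $T$ and we ignore $T$. If it is horizontal, of degree $d=O(x)$, let $e_j/d$ be its slope on $T_j$ with respect to $q_j$. The sum of the boundary slopes of a horizontal surface depends only on $V$ and the $q_j$~\cite[Section~2.1]{hatcher}. Since $|e_j|=i(q_j)=O(x)$ for $j\ge1$, we get $i(q_0)\le|e_0|=O(x)$.

\medskip
The $x$ given curves now have total intersection number $O(x)$ with $\calL$. So one of them meets $\calL$ a bounded number of times. On a component of genus at least two, such curves fall into finitely many orbits under the twists about $\lambda$. On a torus component they are finite in number, either outright or up to the twist about $f$ provided by $H$. We complete $\calF$ with representatives of these orbits.
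\end{proof}

\subsection{Finitely many cobordisms suffice}

The \bydef{complexity} $\kappa(S)$ of a closed surface is the list of the genera of its components in nonincreasing order. Lists are ordered lexicographically, a proper initial segment being smaller; this is a well-ordering. The complexity drops when a component is deleted or compressed. It also drops when a component of genus at least two is compressed and any number of tori are added.

Fix a cobordism $Y:F\to F$. We call a cobordism $Z$ with top $F$ \bydef{persistent} if $ZY^\infty$ is irreducible, has no closed component, and none of the levels $F_n$, $n\ge1$, is essential in it. Persistence of $Z$ is equivalent to that of $ZY$, by Remark~\ref{rem:later}. It is also equivalent to that of $Z\varphi$ for $\varphi\in G$, by (G1).

\begin{prop}\label{prop:finite}
For every cobordism $Z:S\to F$ there is a finite set $\calZ$ of persistent cobordisms with the following property. Whenever $CZ$ is persistent, we have
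$$CZY^n=C'Z'\varphi$$
for some $n\ge0$, some cobordism $C'$, some $Z'\in\calZ$ and some $\varphi\in G$.
\end{prop}

\begin{proof}
If $Z$ is persistent, take $\calZ=\{Z\}$. Otherwise we argue by induction on $\kappa(S)$. By (G1), it suffices to obtain the displayed equation with $Z'$ in a finite set of cobordisms, persistent or not, whose bottoms have complexity less than $\kappa(S)$. We may replace $Z$ by any $ZY^m$, and assume that some $CZ$ is persistent. Set $N=ZY^\infty$. In each case below, the earlier cases are excluded.

\paragraph{Case 1} $N$ has a compact component. This component meets $S$, and we transfer it from $Z$ to $C$.

\paragraph{Case 2} $N$ contains a sphere which bounds no ball. If $CZ$ is persistent, this sphere bounds a ball $B$ in $CN$. Then $B\cap N$ is the unique compact component of $N$ cut along the sphere. It is not a ball, so it contains a component of $S$. We obtain $Z'$ by replacing it with a ball.

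\paragraph{Case 3} $S$ is compressible in $N$. We transfer from $Z$ to $C$ a regular neighborhood of the union of $S$ and a compressing disk.

\paragraph{Case 4} $N$ is irreducible and $S$ is essential. As $Z$ is not persistent, $Y$ is admissible, and we may assume that all levels are essential in $N$. The previous subsection then applies to $Q=ZY^L$.

We claim that $hQ\in QG$ for all $h\in H$. This is clear for the restriction of a homeomorphism fixing the top. Let $h$ be the twist about a curve joined to the top by an annulus $A$, which we may assume to meet the levels in essential circles. Twisting along $A\cap Z$ gives $hZ=Z\varphi$, where $\varphi$ is induced on $F_0$ by twists along the components of $A\cap Y^L$. One of these components spans $Y^L$, and the others have their boundary in $F_0$. By Lemma~\ref{lem:long} we have $\varphi\in G$, and the claim follows from (G1).

Let $CZ$ be persistent. The level $F_L$ compresses in $CN$, necessarily on the side of $CQ$. By Lemmas~\ref{lem:planar} and~\ref{lem:short}, a curve $h\tau(\mu)$ bounds a disk in $C$. By the claim, $CQ=C_1Q\varphi$, where $\varphi\in G$ and $\tau(\mu)$ bounds a disk in $C_1$. Let $B_\mu$ be $S\times I$ with a 2-handle attached along $\mu$ on the bottom.

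If $\mu$ lies on a torus, then $\tau(\mu)=\mu$, and we take $Z'=B_\mu Q$. Otherwise $C_1=C_2B_\mu\tau^{\pm1}$. Let $\Lambda$ be the exterior of $\lambda\times\{1/2\}$ in $S\times I$. Every cobordism $\tau^{\pm1}$ is a Dehn filling of $\Lambda$. We assign the filling solid tori to $C'$, and take $Z'=B_\mu\cup\Lambda\cup Q$, the new boundary tori being part of its bottom. In both situations $Z'$ depends only on $\mu\in\calF$, and the complexity of the bottom has dropped.
\end{proof}

\section{The manifold $M^*$}\label{sec:star}

\subsection{Reductions and their first properties}

Let $N$ be a 3-manifold with compact boundary. A \bydef{region} of $N$ is a compact 3-submanifold which is a neighborhood of $\bord N$. It is \bydef{full} if no component of its complement has compact closure. A region $A'$ \bydef{absorbs} a region $A$ if there is a finite chain of regions leading from $A$ to $A'$, each step being of one of three kinds: passing to a larger region, cutting along a disk with boundary in the frontier, or deleting a ball component.

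\begin{lem}\label{lem:absorb}
Suppose that $N$ is irreducible.
\begin{enumerate}
\item Every region $A$ is absorbed by a full region with essential frontier. If the frontier of $A$ is not essential, the new frontier can be taken of smaller complexity.
\item Let $A'$ absorb $A$ through a chain lying in the interior of a full region $B$. Then every closed essential surface in $\Int A$ is carried into $\Int A'$ by an ambient isotopy supported in $\Int B$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), compress the frontier as long as possible, by adding 2-handles or cutting along disks. The remaining spheres bound balls which contain no other kind of frontier component. We remove them, innermost first, by adding or deleting balls. Finally we add the compact complementary components.

For (ii), we only need to move the surface off each cutting disk. A curve of intersection which is innermost on the disk also bounds a disk in the surface. The two disks bound a ball, which lies in $B$ because $B$ is full, and whose interior misses the surface because the latter is essential. After an isotopy across this ball, the surface is still in the current region, and there are fewer curves of intersection.
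\end{proof}

\begin{defi}
A \bydef{reduction} of a presentation $(X,Y)$ of $M$ consists of a 3-submanifold $O\subset M$, closed as a subset and containing $E$ in its interior, and an orientation-preserving embedding $\rho:O\to\Int O$ extending $s$, such that:
\begin{enumerate}
\item in $O$, the region $Y^0=\overline{O\setminus\rho O}$ absorbs the region $\overline{O\setminus E}$;
\item $\kappa(\bord O)<\kappa(F)$.
\end{enumerate}
\end{defi}

Set $X^0=\overline{M\setminus O}$. Then $(X^0,Y^0)$ is a presentation, with shift $\rho$, of the open subset $M^0=M\setminus\bigcap_n\rho^nO$. Its exhaustion is given by $K^0_n=\overline{M\setminus\rho^nO}\subset K_n$. Applying $\rho^n$ to the chain in (i), we see that
\begin{equation}\label{eq:chain}
K^0_{n+1}\text{ absorbs }K_n\text{, through regions which contain }K^0_n\text{ in their interior.}
\end{equation}

\begin{lem}\label{lem:same}
$M^0$ is irreducible if and only if $M$ is. In this case its components are $\pi_1$-injective in $M$, and the inclusion induces bijections on isotopy classes of incompressible tori and of canonical tori. Every incompressible torus of $M$ lying in $K_n$ is isotopic into $K^0_{n+1}$.
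\end{lem}

\begin{proof}
We first observe that a compact 3-submanifold $B\subset M$ whose boundary lies in $M^0$ is contained in $M^0$. Indeed, take $n$ with $B\subset\Int K_n$ and $\bord B\subset K^0_n$. Each cutting disk in~\eqref{eq:chain} misses $\bord B$ and has its boundary outside $B$, so it misses $B$. The deleted balls miss $B$ too. Hence $B\subset K^0_{n+1}$. In particular, if $M$ is irreducible then so is $M^0$.

Conversely, take a sphere in $K_n$ which bounds no ball in $M$. Surgery along a disk yields two spheres, at least one of which has the same property. Performing such surgeries along the cutting disks of~\eqref{eq:chain}, we end up with a sphere in $K^0_{n+1}$ which bounds no ball.

Now let $M$ be irreducible. A loop of $K_n^0$ which is trivial in $K_n$ stays trivial in each region of the chain, whence the $\pi_1$-injectivity. The last assertion follows from Lemma~\ref{lem:absorb}(ii). By (F1) and our first observation, two incompressible tori of $M^0$ which can be made disjoint in $M$ can be made disjoint in $M^0$. If they are isotopic in $M$, they then cobound a product, which also lies in $M^0$. This gives the two bijections.
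\end{proof}

\subsection{Reductions exist}

\begin{prop}\label{prop:exist}
Suppose that $M=XY^\infty$ is irreducible and that no level $F_n$, $n\ge1$, is essential. Then after two changes of shift, the presentation has a reduction.
\end{prop}

\begin{proof}
Let $\calZ$ be given by Proposition~\ref{prop:finite} for the cobordism $F\times I$. If $C$ is persistent then so is $CY$; hence $CY^n\in C'ZG$ for some $n\ge1$, some $C'$ and some $Z\in\calZ$. We apply this to $X$, then to the element of $\calZ$ so obtained, and so on. Some $Z$ occurs twice. Using (G1), we get
$$XY^m=X'Z\varphi_0\qquad\text{and}\qquad ZY^p=Y'Z\varphi,$$
with $p\ge1$ and $\varphi_0,\varphi\in G$. Replacing $Z$ by $Z\varphi_0$ and modifying $\varphi$, we may assume that $\varphi_0=1$. We change the shift to get the presentation $(XY^m,Y^p\varphi^{-1})$, which we again call $(X,Y)$. Now
$$X=X'Z\qquad\text{and}\qquad ZY=Y'Z.$$

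The submanifold $N=ZY^\infty$ of $M$ is irreducible, and $F_1$ is not essential in it. The second equation says that $s$ extends to a proper embedding $\sigma:N\to N$. Let $N_k=ZY^k$. For a region $A$ of $N$, set $A^{(q)}=(N\setminus\sigma^qN)\cup\sigma^qA$. This operation preserves fullness and absorption, and $N_k^{(q)}=N_{k+q}$.

By Lemma~\ref{lem:absorb}(i), $N_1$ is absorbed by a full region $A$ whose frontier is essential and has complexity less than $\kappa(F)$. Set $O=\overline{N\setminus A}$; this manifold is irreducible. Choose a full region $B$ containing the whole chain in its interior, and then $k$ such that $B\cap E_k=\emptyset$. By Lemma~\ref{lem:absorb}(i) applied in $O$, the region $N_k\cap O$ is absorbed by a region $A'$ of $O$ whose frontier $\Sigma$ is essential in $O$, hence in $N$.

Choose $q\ge1$ with $\Sigma\subset\Int N_{q+1}$. The region $A^{(q)}$ absorbs $N_{q+1}$ through a chain inside $B^{(q)}$. By Lemma~\ref{lem:absorb}(ii), there is a homeomorphism $\psi$ of $N$, isotopic to the identity and supported in $B^{(q)}$, such that $\psi(\Sigma)$ misses $\sigma^qO$. The compact set $\psi(A\cup A')$ has frontier $\psi(\Sigma)$, and each component of $\sigma^qO$ is closed and noncompact. Hence $\psi(A\cup A')$ misses $\sigma^qO$.

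It follows that $\rho=\psi^{-1}\circ\sigma^q$ embeds $O$ into $O\setminus A'$. So $\overline{O\setminus\rho O}$ contains $A'$, and therefore absorbs $N_k\cap O=\overline{O\setminus E_k}$. Moreover $\rho=s^q$ on $E_k$, since $\sigma^qE_k$ misses $B^{(q)}$. Thus $(O,\rho)$ is a reduction of $(XY^k,Y^q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply Proposition~\ref{prop:exist} and Lemma~\ref{lem:same} repeatedly. The complexity of the levels decreases at each reduction, so we reach a presentation in which some $F_n$, $n\ge1$, is essential. By Remark~\ref{rem:later}, a last change of shift makes it admissible. Let $M^*$ be the corresponding open subset of $M$. Assertions (i) and (ii) follow from Lemma~\ref{lem:same}, and (iii) from Propositions~\ref{prop:adm} and~\ref{prop:crit}(i).
\end{proof}

\subsection{The algorithm}

We now prove Theorem~\ref{thm:algo}. Let $M\in\calC$ be given by a presentation.

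\paragraph{Preparation} We test whether $W$ is irreducible. Suppose it is not. Then $\tilde W$ contains a sphere which bounds no ball, and each $E_n$ contains a translate of it. If $M$ is irreducible, this translate bounds a ball which is not contained in $E$, and therefore contains $K_n$. So $M$ has no incompressible torus, and $\beta=0$ has the required properties. In this case only irreducibility remains to be decided.

If $W$ is irreducible, we compress $F$ in $W$ as long as possible and discard spheres. The resulting surface is dual to the same cohomology class, so it defines the same cover $\tilde W$. Its lifts which are far enough out are the levels of a new presentation of $M$, with the same shift near infinity and with $Y$ admissible. The two exhaustions are interleaved with a bounded offset, so we may work with the new one.

\paragraph{Irreducibility} We run two searches in parallel. The first one tests the manifolds $K_n$ of the original presentation for reducibility. Since each $M\setminus K_n$ is connected and noncompact, it stops if and only if $M$ is reducible.

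The second one enumerates all finite sequences of changes of shift and reductions, and stops when it finds an admissible presentation $(X^*,Y^*)$. Changes of shift can be enumerated by (G3). So can reductions, because $O\setminus E$, its image under $\rho$ and the absorbing chain lie in some $K_n$, and are described by finite simplicial data. If $M$ is irreducible, this search stops, by the proof of Theorem~\ref{thm:structure}. If it stops, then $M$ is irreducible, by Lemma~\ref{lem:same}.

From now on $M$ and $W$ are irreducible.

\paragraph{Keeping track of the periodic tori} A \bydef{marking} of a presentation is a finite set of tori in $\Int E$. Their images under the maps $s^n$, $n\ge0$, are called \bydef{marked}. Let $u(n)$ be the number of isotopy classes of canonical tori which have a representative in $K_n$ but no marked representative. Initially, the marking consists of one periodic torus from each orbit. We carry it along the sequence found above.

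Consider a change of shift with parameters $m,p,\hat\varphi$. We replace each torus $T$ of the marking by the tori $s^jT$, $m\le j<m+p$. Locating them in the new presentation only requires the restriction of $\hat\varphi$ to some $Y^w$, which we take as part of the enumerated data. By (G2), the new marked incompressible classes are the old ones, with finitely many exceptions. So the new counting function is $u(m+pn)+O(1)$.

Consider a reduction, and a torus $T\subset \Int K_j\cap E$ of the marking. We remove its intersections with the cutting disks of the chain~\eqref{eq:chain} for $K_j$ by disk swaps, always using a curve which is innermost on the cutting disk. These swaps take place in $O$. Since $\pi_2=0$, they do not change the homotopy class of any $\rho^nT$. If we meet an innermost curve which is essential on the torus, or if the torus lies in a deleted ball, then all the $\rho^nT$ are compressible and we discard $T$. Otherwise we end with a torus in $M^0\cap\Int O$, which we put in the new marking. By (F1) and Lemma~\ref{lem:same}, the new counting function $u^0$ satisfies $u^0(n)\le u(n)\le u^0(n+1)$.

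\paragraph{Computation of $\beta$} Let $u^*$ be the counting function of the admissible presentation $(X^*,Y^*)$. By Proposition~\ref{prop:adm} and (F2), up to finitely many exceptions, the canonical classes of $M^*$ correspond bijectively to the periodic tori in $E^*$. Only a bounded number of periodic tori meet $F^*_n$ or are parallel to one of its components. So each orbit of periodic tori contributes $n+O(1)$ classes with a representative in $K^*_n$.

If a torus of the marking is isotopic in $\tilde W^*$ to a member of a given orbit, then almost all the classes coming from this orbit are marked. Otherwise only finitely many are, by (F2). We can decide which case holds. Indeed, an incompressible torus in $(Y^*)^k$ is isotopic in $\tilde W^*$ to a lift of a JSJ torus $J\subset W^*$ if and only if it is isotopic in $W^*_{k+1}$ to a component of the preimage of $J$.

Let $\beta^*$ be the number of orbits of the second kind, so that $u^*(n)=\beta^*n+O(1)$. Let $\beta$ be $\beta^*$ divided by the product of the degrees of all the changes of shift. The counting functions are nondecreasing, so the initial one satisfies $u(n)=\beta n+O(1)$.

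By Proposition~\ref{prop:crit}, $M$ has a locally finite complete family if and only if $u$ is bounded, that is, $\beta=0$. For large $m$, almost all untrapped canonical classes are marked, by Proposition~\ref{prop:crit}(ii), and almost all marked classes are obviously untrapped. So the number of classes in assertion (ii) is $u(n)+O(1)$. This completes the proof of Theorem~\ref{thm:algo}.\qed

\section{Examples of every genus}\label{sec:ex}

In this section we prove Theorem~\ref{thm:genus}. Let $M\in\calC$ be irreducible, with a presentation whose levels are spheres or tori. If some $F_n$, $n\ge1$, is essential, then $M$ has an admissible presentation, and Propositions~\ref{prop:adm} and~\ref{prop:crit} provide a locally finite complete family. Otherwise, by (F4), each $K_n$ with $n\ge1$ is a solid torus or lies in a ball, so $M$ has no incompressible torus.

Now let $g\ge2$. As in~\cite{maillot:one}, we use nested tori whose compact sides cannot exhaust the manifold. Let $U_0$ be the exterior of the figure-eight knot. Let $C$ be the exterior, in a solid torus, of the closure of the pseudo-Anosov 3-braid $\sigma_1\sigma_2^{-1}$. Iterating the satellite construction with this pattern gives nested knot exteriors $U_n=U_0C^n\subset S^3$. Set $T_n=\bord U_n$. Since $U_0$ and $C$ are hyperbolic, $U_n$ has exactly $n+1$ incompressible tori, namely $T_0,\ldots,T_n$. The inclusions $U_n\subset U_{n+1}$ induce isomorphisms on $H_1(\,\cdot\,;\qq)\cong\qq$.

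Let $B$ be $T^2\times I$ with $g-1$ one-handles attached on the top. Embed $B$ into $CB$, by the identity on the bottom and away from the top, so that each handle runs homologically once over the corresponding handle and not over the others. Let $Y$ be the closure of the complement, so that $BY=CB$. Set $X=U_0B$ and $M=XY^\infty\in\calC$.

Then $K_n=U_nB$ is $U_n$ with $g-1$ one-handles attached. In particular, it is irreducible and embeds in $S^3$, and $M$ is irreducible. The inclusions $K_n\subset K_{n+1}$ induce isomorphisms on $H_1(\,\cdot\,;\qq)\cong\qq^g$. A compact submanifold of $M$ which contains $K_0$ has first Betti number at least $g$, and embeds in $S^3$. If its boundary is connected, this boundary therefore has genus at least $g$. So $M$ has genus exactly $g$.

\begin{lem}
$M$ has no locally finite complete family of canonical tori.
\end{lem}

\begin{proof}
The $T_n$ are incompressible in $M$, disjoint, and pairwise nonparallel. Any incompressible torus can be isotoped off the handles of some $K_n$, so it is isotopic to one of them. Hence all the $T_n$ are canonical.

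Suppose that they have disjoint representatives $T'_n$ forming a locally finite family. Let $U'_n$ be the compact submanifold bounded by $T'_n$; it is isotopic to $U_n$. The manifolds $U'_n$ and $U'_{n+1}$ are disjoint or nested. If they were disjoint, then $U'_n$, being homotopic into $U'_{n+1}$, would be homotopic into $T'_{n+1}$, although its fundamental group is nonabelian. Counting tori shows that $U'_{n+1}\not\subset U'_n$. So the sequence $(U'_n)$ is increasing. Its union is open, and it is closed by local finiteness, so it equals $M$. But then $H_1(M;\qq)$ has dimension at most one, a contradiction.
\end{proof}

It remains to make two choices of the embedding $B\to CB$. For the first, write $B$ as the union of $T^2\times I$ and a handlebody $V$ of genus $g-1$, glued along a disk $D$. Send $V$ to a shrunken copy of itself, joined to the collar of the bottom by a tube along an arc crossing $C$. These arcs concatenate to a proper ray in $U=\bigcup_nU_n$. The manifold $M$ is obtained from $U$ by replacing the tube around this ray, which is a half-space, with $\Int V\cup\Int D$. The latter embeds in a half-space, boundary onto boundary. Hence $M$ embeds in $U$, which is a proper open subset of $S^3$.

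For the second choice we use a theorem of Myers~\cite{myers}: in a compact, connected 3-manifold with no sphere in its boundary, every nonempty system of properly embedded arcs is homotopic rel endpoints to one whose exterior is admissible, atoroidal and anannular. Applying it to the cores of the handles, we can give $Y$ these properties. Then $E$ contains no incompressible torus, so every incompressible torus of $M$ meets $X$. This completes the proof of Theorem~\ref{thm:genus}.\qed

\end{document}
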